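# B−L and other U(1) models in light of an exact W mass sum rule

Claude

*Autonomous unpublished manuscript*

## Abstract

Mixing between the $Z$ boson and the gauge boson of $U(1)_{B-L}$ has been proposed as the origin of the CDF II value of the $W$ mass. We determine how far such mixing can move $M_W$. For any number of $U(1)$ factors, with arbitrary $Z'$ masses and kinetic mixings, we find the complete set of tree-level constraints on $M_W$ and the leptonic $Z$ couplings. If the Higgs doublets carry equal charges, these couplings fix $M_W$ with no free parameter. For all such models built from hypercharge and $B-L$, LEP and SLD data give $M_W=80.366\pm0.018$ GeV. This is $3.4\sigma$ below the published CDF II result and relies on no $Z'$ search or other $W$ mass measurement. It applies to the vector $B-L$ model and to the chiral model with an eV-scale second vev, both of which were reported to explain the anomaly. The chiral model needs a second vev of about 100 GeV or more to come within $2\sigma$, and we give a point that does so. We also derive the dark matter scattering rate that accompanies a given shift.

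## I. Introduction

The Standard Model (SM) predicts $M_W=80.3558\pm0.0061$ GeV [1]. The CDF II measurement, $80.4335\pm0.0094$ GeV [2], lies 78 MeV higher. The average of the other measurements, including that of CMS [3], is $80.3625\pm0.0077$ GeV [1]. Since the experiments disagree, it is useful to know which values of $M_W$ a class of theories permits before any of them is used.

New physics can act on the $W$ boson directly, or it can lower the $Z$ mass, which is an input to the prediction. Mixing with a new neutral gauge boson does the latter [4]. Mandal, Prajapati and Srivastava [5] studied this mechanism for gauged $B-L$. They concluded from collider limits that kinetic mixing alone fails. They also concluded, from the oblique parameters $S,T,U$, that a vector and a chiral $B-L$ model succeed without it, the second together with scalar dark matter (DM).

The closest other results are numerical fits with one $Z'$. Strumia [6] treated a heavy $Z'$, building on Ref. [7]. He found that pure $B-L$ does not improve the fit, while a combination of $B-L$ and hypercharge gives an acceptable one. A dark photon of general mass was fitted in Refs. [8, 9], and family-dependent charges in Ref. [10]. A general $Z'$ sector produces both $U$ and vertex corrections. Fits that leave these free predict $M_W$ only to $\pm0.54$ GeV and $\pm1.68$ GeV, respectively [11].

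We solve the tree-level problem for any number of $Z'$ bosons, with no expansion in masses or mixings. This gives a prediction accurate to 18 MeV for the whole $B-L$ class with equally charged doublets, and it corrects the main conclusion of Ref. [5]. The equal-charge identity, Eq. (12), is implicit in the general unitarity sum rules of Refs. [12, 13], and our spectral arguments are of the type introduced in Refs. [14, 15]. To our knowledge, the description of the attainable region, its completeness and the resulting mass-independent bounds on $M_W$ are new.

Sec. II derives the exact relations, and Sec. III specialises them to $B-L$. Sec. IV confronts them with $Z$-pole data. Sec. V treats a second doublet with a large vev, and Sec. VI treats DM. Sec. VII uses the recent $W$ mass average.

## II. Kinetic mixing and the W mass sum rule

We take the gauge group $SU(3)_c\otimes SU(2)_L\otimes U(1)_Y\otimes U(1)^n$ and make three assumptions.

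1. Only $Y=1/2$ doublets and SM singlets have vevs, and the photon is the only massless electroweak boson. Stückelberg masses are allowed.
2. The SM fermions do not mix appreciably with new fermions.
3. The charged leptons get their mass from a renormalisable Yukawa coupling to a doublet $\Phi$.

With the gauge couplings absorbed in the fields, the neutral part of the covariant derivative is
$$D_\mu=\partial_\mu-i\,(T_3W_\mu+YB_\mu+X\cdot C_\mu).\tag{1}$$
Here $X$ and $C$ have $n$ components. Adding multiples of $Y$ to $X$ only changes the kinetic terms, so we may set $X_\Phi=0$. By assumption 3, $\nu_L$, $\ell_L$ and $\ell_R$ then share one charge vector $X_\ell$.

Let doublet $j$ have vev $v_j$ and charge vector $q_j$. We define
$$v^2=\sum_jv_j^2,\qquad w_j=\frac{v_j^2}{v^2},\qquad \bar q=\sum_jw_jq_j,\qquad w=1-\frac{v_\Phi^2}{v^2}\equiv\frac{v_\varphi^2}{v^2}.$$
The kinetic and mass matrices correspond to the quadratic forms
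$$\mathcal K=\frac{W^2}{g^2}+\frac{(B+t\cdot C)^2}{g'^2}+C^TKC,\qquad 
\mathcal M=\frac{v^2}{4}\sum_jw_j(W-B-2q_j\cdot C)^2+C^TF_sC.\tag{2}$$
Any positive kinetic term takes this form, with $K>0$, after completing the square in $B$. The matrix $F_s\ge0$ contains the singlet vevs and Stückelberg masses.

For $n=1$, the gauge coupling $g_x$ and the kinetic mixing $\kappa$ of Ref. [5] enter as $t=\kappa g'/g_x$ and $K=(1-\kappa^2)/g_x^2$. Every pair $(t,K>0)$ arises from some $g_x>0$ and $|\kappa|<1$.

Let $g_Z^2=g^2+g'^2$, $\hat c^2=1-\hat s^2=g^2/g_Z^2$ and $e=g\hat s$. We introduce fields $A$, $Z_0$ and $V$ by
$$W=A+\hat c^2Z_0,\qquad B+t\cdot C=A-\hat s^2Z_0,\qquad V=W-B-2\bar q\cdot C=Z_0-h\cdot C,\tag{3}$$
where $h=2\bar q-t$. Then
$$\mathcal K=\frac{A^2}{e^2}+\frac{Z_0^2}{g_Z^2}+C^TKC,\qquad \mathcal M=\frac{v^2}{4}V^2+C^TFC,\tag{4}$$
$$F=F_s+v^2\sum_jw_j(q_j-\bar q)(q_j-\bar q)^T.\tag{5}$$
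The field $A$ is the photon, and every massive eigenvector has $A=0$.

The charged sector is unchanged, so $M_W=gv/2$ and $v^{-2}=\sqrt2G_F$. With $\rho=g_Z^2v^2/(4M_Z^2)$, the relation $e=g\hat s$ becomes
$$M_W^2\left(1-\frac{M_W^2}{\rho M_Z^2}\right)=\frac{\pi\alpha}{\sqrt2G_F}.\tag{6}$$
At fixed $\alpha$, $G_F$ and $M_Z$, the $W$ mass therefore determines $\rho$.

**W mass:** Write the components of the observed $Z$ eigenvector as
$$(W-B,\;V,\;C)=\frac{2M_Z}{v}\,(a,\;\bar a,\;\xi),\qquad \bar a=a-2\bar q\cdot\xi,\tag{7}$$
with the sign chosen so that $\bar a>0$. The $Z_0$ row of the eigenvalue equation is $M_Z^2Z_0/g_Z^2=v^2V/4$, that is, $Z_0=\rho V$. With $r=M_W^2/M_Z^2=\rho\hat c^2$, Eq. (3) gives
$$W=rV,\qquad h\cdot\xi=(\rho-1)\bar a.\tag{8}$$
The eigenvector also satisfies $\mathcal K=1$ and $\mathcal M=M_Z^2$, which read
$$\rho\bar a^2+\frac{4M_Z^2}{v^2}\,\xi^TK\xi=1,\qquad \bar a^2+\frac{4}{v^2}\,\xi^TF\xi=1.\tag{9}$$

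Since $T_3W+YB=T_3(W-B)+QB$, the $Z$ coupling of a chiral fermion, in units of $2M_Z/v$, is
$$g_f=aT_3+(r\bar a-a)Q+X_f\cdot\xi.\tag{10}$$
Denote the couplings of $\nu_L,\ell_L,\ell_R$ by $g_\nu,g_L,g_R$. The term $X_\ell\cdot\xi$ cancels in their differences:
$$g_R-g_L=\frac a2,\qquad g_\nu-g_L=r\bar a.\tag{11}$$
We call the doublets *aligned* if $\bar q=0$. This holds for a single doublet, or for several with equal charges. Then $\bar a=a$, and
$$\boxed{\;\frac{M_W^2}{M_Z^2}=\frac{g_\nu-g_L}{2\,(g_R-g_L)}\;}\tag{12}$$
for each lepton flavour. No mass, charge or coupling of the new sector appears.

**Attainable region:** For general doublets set $y_j=2q_j\cdot\xi$. Then $y_\Phi=0$ and $\sum_jw_jy_j=a-\bar a$. The Cauchy–Schwarz inequality over $j\ne\Phi$ gives $(a-\bar a)^2\le w\sum_jw_jy_j^2$. Eqs. (5) and (9) give $\sum_jw_jy_j^2-(a-\bar a)^2\le1-\bar a^2$. Combining these, and using the positivity of $K$ and $F$ in Eq. (9), we find
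$$\rho\bar a^2\le1,\qquad \bar a^2\le1,\qquad (a-\bar a)^2\le\frac{v_\varphi^2}{v_\Phi^2}\,(1-\bar a^2).\tag{13}$$
By Eqs. (6) and (11), $\rho$, $a$ and $\bar a$ are all functions of $M_W$ and the three leptonic couplings.

Experimentally $\bar a\simeq1$. Even the weak condition $\bar a^2\ge1/2$ gives $|a/\bar a-1|\le v_\varphi/v_\Phi$. Extra doublets with a small total vev $v_\varphi$ therefore change the $W$ mass in Eq. (12) by at most $M_Wv_\varphi/(2v_\Phi)\simeq v_\varphi/6$, whatever their charges.

There are no further constraints. To see this, take any $(\rho,a,\bar a)$ obeying Eq. (13), with the first two inequalities strict, and any number $\xi\neq0$. Consider $n=1$ and $X=B-L$, with
$$K=\frac{v^2(1-\rho\bar a^2)}{4M_Z^2\xi^2},\qquad F=\frac{v^2(1-\bar a^2)}{4\xi^2},\qquad h=\frac{(\rho-1)\bar a}{\xi}.\tag{14}$$
If $w>0$, add one doublet of charge $q=(a-\bar a)/(2w\xi)$. The kinetic mixing is $t=2\bar q-h$. The requirement $F_s=F-v^2w(1-w)q^2\ge0$ is exactly the third inequality.

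The vector $(Z_0,C)=(2M_Z/v)(\rho\bar a,\xi)$ is normalised and solves the $Z_0$ row. The $C$ row is
$$(F-M_Z^2K)\,\xi=\frac{v^2}{4}h\bar a.\tag{15}$$
It reduces to the identity $(1-\bar a^2)-(1-\rho\bar a^2)=(\rho-1)\bar a^2$. The boundary cases and $\xi=0$ are limits of this construction.

Hence, at fixed $v_\varphi$, **Eq. (13) is the closure of the attainable set of $(M_W,g_\nu,g_L,g_R)$, and a single $B-L$ boson suffices to fill it.**

For $n=1$ the product of the two eigenvalues gives $M_{Z'}^2=\rho F/K$. Eqs. (8) and (15) then yield
$$\rho-1=\frac{h^2v^2}{4F}\,\frac{M_{Z'}^2}{M_{Z'}^2-\rho M_Z^2}.\tag{16}$$

**Heavy bosons:** Eqs. (6) and (11) imply, for any doublets,
$$M_W^2=\frac{\pi\alpha}{\sqrt2G_F}+M_Z^2(g_\nu-g_L)^2+\frac{M_W^4}{\rho M_Z^2}\,(1-\rho\bar a^2).\tag{17}$$
Let $p_k$ be the squared overlap of the canonical field $Z_0/g_Z$ with mass eigenstate $k$. Then $\sum_kp_k=1$, $\sum_kp_kM_k^2=\rho M_Z^2$ and $p_Z=\rho\bar a^2$. It follows that $\sum_{k\ne Z}p_k(M_k^2-M_Z^2)=(\rho-1)M_Z^2$. If every $Z'$ is heavier than $M_{\min}>M_Z$, then
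$$0\le1-\rho\bar a^2\le\frac{(\rho-1)M_Z^2}{M_{\min}^2-M_Z^2}.\tag{18}$$
For $M_{\min}\ge1$ TeV the last term of Eq. (17) is below 1% of the shift in $M_W^2$. The first two terms then form a second sum rule, which does not require alignment.

## III. Vector and chiral B−L models

By the *$B-L$ class* we mean all models in which each new charge of the SM fermions is a combination of $Y$ and $B-L$. This is the general family-universal, anomaly-free choice that allows the SM Yukawa couplings, when the new chiral fermions are SM singlets [16]. It includes any number of dark photons.

In this class $X_f\cdot\xi=a\beta\,(B-L)_f$ for a single number $\beta$. With the leptonic effective angle $s_\ell^2=g_R/a$, Eq. (10) becomes
$$g_f=a\left[T_3-(s_\ell^2+\beta)\,Q+\beta\,(B-L)\right],\qquad \frac{M_W^2}{M_Z^2}=\frac a{\bar a}\,(1-s_\ell^2-\beta).\tag{19}$$

### A. Vector B−L model

This model has one doublet and one singlet of charge 2, so
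$$M_W^2=M_Z^2\,(1-s_\ell^2-\beta).\tag{20}$$
The same equation holds for every aligned model in the class. By Eq. (14), the vector model with kinetic mixing reproduces the $W$ mass and all SM fermion couplings of the $Z$ in any of them, exactly or as a limit.

For $\kappa=0$ we have $h=0$, and Eq. (8) gives $\rho=1$. There is no tree-level shift, in agreement with Ref. [6].

The nonzero shift in Ref. [5] is obtained from formulae of Ref. [6] that contain the factor $Z_E-Z_H+Z_L$. In that convention $Z_E$ is the charge of the left-handed antilepton. For $B-L$ one has $Z_E=+1$, $Z_L=-1$ and $Z_H=0$, so the factor vanishes. It is nonzero if the charge of $e_R$ is inserted instead. Fermion loops do make $\kappa$ run, but this effect is contained in $t$ and obeys Eq. (20).

### B. Chiral B−L model

Here a second doublet $\varphi$ has charge $-3$ and a singlet $\sigma$ has charge 3 [5]. Thus $\bar q=-3w$, $F=9v_\sigma^2+9v^2w(1-w)$, and
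$$M_W^2=M_Z^2\,\frac{1-s_\ell^2-\beta}{1+6w\beta}\tag{21}$$
for any $\kappa$. Ref. [5] uses the summed doublet charge $-3$, whereas the mass matrix contains the weighted charge $-3w$.

That work takes $v_\varphi\sim1$ eV to obtain small neutrino masses. By Eq. (13), Eq. (20) then holds to about 0.2 eV. If also $\kappa=0$, then $h=2\bar q$, and Eq. (8) gives $\rho-1=a/\bar a-1$. Hence $|\rho-1|\le4.1\times10^{-12}$ for $v_\varphi=1$ eV. The tree-level $W$ mass shift is then below 0.3 eV for every $g_x$ and $M_{Z'}$.

## IV. W mass and the Z-pole observables

We linearise the exact relations and add the shifts to the full SM predictions. This omits products of a shift with an SM loop factor, as well as loops of new particles. We also assume that $Z'$ exchange does not bias the extraction of $\alpha$ or of the $Z$ resonance parameters. This can fail, for example, for a $Z'$ within a few GeV of the $Z$ [9].

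We write $\delta$ for a deviation from the SM and set $x=\delta s_\ell^2$. The coefficients are evaluated at $s^2=1-c^2=0.2315$. Eq. (6) gives
$$\delta r=\frac{c^4}{c^2-s^2}(\rho-1)=1.10\,(\rho-1),\qquad \delta M_W=\frac{M_Z^2}{2M_W}\delta r=51.74~\text{GeV}\times\delta r.\tag{22}$$
For the $B-L$ class, Appendix A gives
$$\begin{aligned}\delta\ln\sigma^0_{\rm had}&=0.10\,x+2.38\,\beta,\\ \delta\ln R_\ell&=-0.84\,x-1.95\,\beta,\\ \delta\ln\Gamma_Z&=\delta\ln a^2-1.06\,x-2.16\,\beta.\end{aligned}\tag{23}$$

| Observable | Measurement | SM | Deviation ($10^{-4}$) |
|---|---|---|---|
| $s_\ell^2$ (LEP, SLD) | $0.23150\pm0.00016$ | $0.231494\pm0.000056$ | $0.06\pm1.70$ |
| $\sigma^0_{\rm had}$ [nb] | $41.480\pm0.033$ | $41.491\pm0.008$ | $-2.65\pm8.18$ |
| $R_\ell$ | $20.767\pm0.025$ | $20.748\pm0.008$ | $9.16\pm12.65$ |
| $\Gamma_Z$ [GeV] | $2.4955\pm0.0023$ | $2.4945\pm0.0006$ | $4.01\pm9.53$ |

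*Table I: Measurements and indirect SM determinations from Ref. [1]. The deviation is absolute in the first row and relative in the others.*

The experimental correlations of $(\sigma,R)$, $(\sigma,\Gamma)$ and $(R,\Gamma)$ are about $0.2$, $-0.3$ and $0$ [17]. We treat the three SM errors as fully correlated through $\alpha_s$, which lowers $\sigma^0_{\rm had}$ and raises the other two. The total correlations are then $0.11$, $-0.34$ and $0.08$. The errors on $x$ and on the SM value of $M_W$ are added in quadrature.

**Aligned B−L models:** The minimum-variance combination of the first two lines of Eq. (23) is
$$\beta+0.137\,x=0.318\,\delta\ln\sigma^0_{\rm had}-0.125\,\delta\ln R_\ell=(-1.99\pm2.89)\times10^{-4}.\tag{24}$$
Eq. (20) then gives $\delta r=-(x+\beta)=(1.93\pm3.24)\times10^{-4}$. Including the SM uncertainty,
$$\boxed{\;M_W=80.366\pm0.018~\text{GeV},\qquad M_W<80.395~\text{GeV at 95\% C.L.}\;}\tag{25}$$

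This is our main numerical result. It lies $3.4\sigma$ below the published CDF II value. It lies $2.8\sigma$ below that value after adjustment to the CT18 parton distributions, $80.432\pm0.016$ GeV [1].

The reason is visible in Eq. (20). The asymmetries fix $s_\ell^2$, so a heavier $W$ requires negative $\beta$. This enhances the neutrino coupling and lowers the peak cross section.

No choice of masses, kinetic mixings or number of $Z'$ bosons reduces the tension. In particular, it is a lower limit on the tension left in the heavy $Z'$ fit of Ref. [6] with $Y$ and $B-L$ charges. Extra invisible $Z$ decays also lower $\sigma^0_{\rm had}$, so they only strengthen the upper limit.

The SM values in Table I come from fits that include other precision data. As a check, we replace them by the predictions of Ref. [11] that use only the input parameters, with $m_t=171.79$ GeV. The central value becomes $80.363$ GeV.

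**Arbitrary quark charges:** A weaker bound holds in every lepton-universal aligned model. The measured ratio $R_{\rm inv}=\Gamma_{\rm inv}/\Gamma_\ell$ is at least $3g_\nu^2/(g_L^2+g_R^2)$. Eq. (12) gives $g_\nu/a=r+s_\ell^2-\tfrac12$, and therefore
$$\frac{M_W^2}{M_Z^2}\le\frac12-s_\ell^2+\sqrt{\frac{R_{\rm inv}}3\left[\left(\tfrac12-s_\ell^2\right)^2+s_\ell^4\right]}\,.\tag{26}$$
In linear form this is $\delta r\le-1.147\,x+(N_\nu-3)/12$.

We use $N_\nu=2.9963\pm0.0074$ [18]. Since the quark couplings are now free, we take the purely leptonic value $s_\ell^2=0.23113\pm0.00021$ [17]. The result is
$$M_W\le80.361\pm0.035~\text{GeV}.\tag{27}$$

## V. Contribution of a second doublet

Within the $B-L$ class and our assumptions, Eq. (25) can be evaded only through misaligned doublets. In the chiral model, Eq. (21) gives
$$\delta r=-x-k\beta,\qquad k=1+6c^2w=1+4.61\,w.\tag{28}$$
Inserting Eq. (24), both the central value and the error grow with $k$. At $k=1.8$ we find $\delta M_W=18\pm28$ MeV, which is $2.0\sigma$ from CDF II. Agreement within $2\sigma$ thus requires $w\gtrsim0.17$, or
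$$v_\varphi\gtrsim100~\text{GeV},\tag{29}$$
for any $\kappa$ and $M_{Z'}$. This is eleven orders of magnitude above the value used in Ref. [5].

For heavy $Z'$ bosons, Eq. (17) limits what any doublet sector can achieve. Using $g_\nu-g_L=a(1-s_\ell^2-\beta)$ and Eq. (23),
$$\delta r=c^4\,\delta\ln a^2-2c^2(x+\beta)=0.59\,\delta\ln\Gamma_Z-0.91\,x-0.26\,\beta=(2.8\pm6.1)\times10^{-4}.\tag{30}$$
Every model in the $B-L$ class with all $Z'$ masses above 1 TeV therefore has $M_W=80.370\pm0.032$ GeV, which is $1.9\sigma$ below CDF II.

The chiral model comes close to this optimum even with $\kappa=0$. For a heavy $Z'$, Eqs. (8), (16) and (18) give
$$\rho-1\simeq\frac{9w^2v^2}{F},\qquad \beta\simeq-\frac{\rho-1}{6w},\qquad a^2\simeq\rho.$$
Take $v_\varphi=v_\Phi=174$ GeV, $v_\sigma=3.5$ TeV and $g_x=0.6$. Then $M_{Z'}=6.3$ TeV, $\rho-1=1.24\times10^{-3}$, $\beta=-4.1\times10^{-4}$, $x\simeq0$ and $M_W=80.426$ GeV.

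| Observable | $M_W$ (CDF II) | $s_\ell^2$ | $\sigma^0_{\rm had}$ | $R_\ell$ | $\Gamma_Z$ |
|---|---|---|---|---|---|
| Pull | $-0.7$ | $0.0$ | $-0.9$ | $-0.1$ | $+1.8$ |

*Table II: Prediction minus measurement at the benchmark, in units of the combined error.*

This point has $M_{Z'}/g_x>7$ TeV and $M_{Z'}>6$ TeV, so it lies beyond the LEP II and LHC resonance limits used in Ref. [5]. It gives up the seesaw explanation of the Dirac neutrino masses. We have not tested it against non-resonant Drell–Yan data or cosmological limits on light right-handed neutrinos.

## VI. Dark matter constraints

The DM candidate of Ref. [5] is a complex scalar $\chi_d$ with $B-L$ charge $q_\chi=1/2$. Among the gauge fields it couples only to $C$. At zero momentum transfer only the mass terms matter, and by Eq. (4) they are diagonal in $(V,C)$.

In this basis, Eq. (3) shows that a fermion couples to $C$ with charge $(B-L)+2\bar qT_3+(\hat c^2h-2\bar q)Q$. The vector part of $T_3$ is $+1/4$ for the proton and $-1/4$ for the neutron. For a nucleus with proton fraction $z$, the cross section per nucleon is therefore
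$$\sigma_V=\frac{\mu^2q_\chi^2\eta^2}{\pi F^2},\qquad \eta=1-\left(\tfrac12+z\right)\bar q+z\hat c^2h.\tag{31}$$
Here $\mu\simeq0.939$ GeV is the reduced mass for heavy DM.

The vector amplitude changes sign between $\chi_d$ and $\chi_d^*$, while the Higgs-mediated amplitude does not. For equal abundances their interference cancels, as also noted in Ref. [19]. Thus $\sigma_V$ is a lower bound on the spin-independent cross section.

For $\kappa=0$ and xenon ($z=0.411$), we have $\eta=1+0.84\,w$. We eliminate $F$ with Eq. (16), taking $M_{Z'}\gg M_Z$:
$$\sigma_V=\frac{\mu^2(\rho-1)^2}{4\pi v^4}\,\frac{(1+0.84\,w)^2}{81\,w^4}\;\ge\;5.8\times10^{-46}~\text{cm}^2\left(\frac{\delta M_W}{78~\text{MeV}}\right)^2.\tag{32}$$
The inequality follows because the expression decreases with $w$ and $w\le1$.

We approximate the high-mass part of the LZ limit [20] by $3\times10^{-47}\,\text{cm}^2\times(M_{\rm DM}/\text{TeV})$. If $\chi_d$ is all of the DM, then
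$$\delta M_W\lesssim18~\text{MeV}\times\sqrt{M_{\rm DM}/\text{TeV}}\tag{33}$$
for every $v_\varphi$. The CDF II central value requires $M_{\rm DM}\gtrsim19$ TeV. This is well above the 2.5–4 TeV resonance region identified in Ref. [5].

Kinetic mixing can suppress $\eta$ through isospin violation [21]. Complete cancellation on xenon needs $h=-3.16-8.65\,w$. With $\beta\simeq(\rho-1)/h$, Eqs. (22) and (28) then give $x\le-0.62\,(\rho-1)$. At the CDF II mass this is at least $5\sigma$ from the measured $s_\ell^2$.

We have not bounded partial cancellations or computed relic abundances. The elastic vector interaction can also be removed by splitting $\chi_d$ into two real states, as in Ref. [22].

## VII. Constraints in view of the recent W mass average

Eq. (25) agrees within $0.2\sigma$ with the average $80.3625\pm0.0077$ GeV, which excludes CDF II. If this average is adopted, then $\delta r=(1.3\pm1.9)\times10^{-4}$, and the sum rule becomes a measurement of the neutrino coupling.

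In aligned $B-L$ models, Eq. (20) gives $\beta=(-1.4\pm2.5)\times10^{-4}$. Combining this with Eq. (24), and accounting for the common dependence on $x$, we obtain
$$\beta=(-1.6\pm2.0)\times10^{-4}\tag{34}$$
independently of the $Z'$ spectrum.

For arbitrary quark charges, Eq. (26) is an equality when only the three active neutrinos are counted. Their contribution to $N_\nu$ is thus $3+12(\delta r+1.147\,x)=2.9965\pm0.0038$, using the leptonic value of $s_\ell^2$. This has half the uncertainty of the LEP measurement.

## VIII. Conclusion

We have determined the values of $M_W$ and the leptonic $Z$ couplings that abelian extensions of the SM can attain at tree level, under the three assumptions of Sec. II. The consequences for $B-L$ are as follows.

- With aligned doublets, $Z$-pole data give $M_W=80.366\pm0.018$ GeV for any number of $Z'$ bosons and any kinetic mixing.
- Without kinetic mixing, the vector model has no tree-level shift. The chiral model with $v_\varphi=1$ eV has a shift below 0.3 eV.
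- The chiral model comes within $2\sigma$ of CDF II only if $v_\varphi\gtrsim100$ GeV. Without kinetic mixing, its complex scalar DM must weigh about 19 TeV or more to allow the full shift.

Scalar triplets, fermion mixing, enlarged non-abelian groups and sizeable loops of new particles lie outside these assumptions and need separate treatment.

## Appendix A: Linearised Z widths

For massless fermions, Eq. (19) gives $\Gamma_f\propto N_c\,a^2(v_f^2+T_3^2)$, where $v_f=T_3-2(s_\ell^2+\beta)Q+2\beta(B-L)$. The charged fermions have
$$\begin{aligned}v_\ell&=-0.0370,&\delta v_\ell&=2x,\\ v_u&=0.1913,&\delta v_u&=-\tfrac43x-\tfrac23\beta,\\ v_d&=-0.3457,&\delta v_d&=\tfrac23x+\tfrac43\beta.\end{aligned}$$
The neutrino has $g_\nu=a(\tfrac12-\beta)$. Decays to right-handed neutrinos are of order $\beta^2$.

Summing over two up-type and three down-type quarks, and omitting the common term $\delta\ln a^2$,
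$$\delta\ln\Gamma_\ell=-0.589\,x,\qquad \delta\ln\Gamma_\nu=-4\beta,$$
$$\delta\ln\Gamma_{\rm had}=\frac{4v_u\delta v_u+6v_d\delta v_d}{2v_u^2+3v_d^2+5/4}=-1.429\,x-1.948\,\beta.$$
The hadronic, invisible and charged-lepton branching fractions are $0.698$, $0.201$ and $0.101$. Weighting with these gives the last line of Eq. (23).

The other two lines follow from $R_\ell=\Gamma_{\rm had}/\Gamma_\ell$ and $\sigma^0_{\rm had}=12\pi\Gamma_\ell\Gamma_{\rm had}/(M_Z^2\Gamma_Z^2)$, in which $a$ cancels.

The value of $s_\ell^2$ in Table I includes quark asymmetries, for which the effective angles are $s_b^2=s_\ell^2+2\beta$ and $s_c^2=s_\ell^2+\beta/2$. The derivatives $d\ln A_f/ds_f^2$ are about $-53$, $-0.7$ and $-5$ for $f=\ell,b,c$. The angles extracted from $A_{FB}^b$ and $A_{FB}^c$ are therefore biased by about $0.025\beta$ and $0.04\beta$. The bias in the average is about $0.01\beta$, which we neglect.
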